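\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\CCZ}{\mathrm{CCZ}}
\begin{document}
\title{Toffoli gates of any accuracy from a fixed number of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noisy ancillas can be distilled into a Toffoli gate of error $\epsilon$ in a
register that grows as $\epsilon$ shrinks, and any fault distance can be reached
in a register of fixed size. It is shown here that a fixed register also gives
any \emph{accuracy} at a fixed level of noise. Twenty qubits turn Hadamard-type
magic states, anywhere above their optimal threshold, into a Toffoli gate in
expected time $(\log 1/\epsilon)^{3+o(1)}$. The two-qubit ancillas of Dennis take
twenty-one. With no limit on time, three qubits suffice to distill a magic state
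and two do not. For full-rank noise no procedure in a fixed register has time
exponent below 2, and no circuit of the usual diagonal type has exponent below 3.
\end{abstract}

\section{Qubits and accuracy}

A quantum computer that has learned to protect its Clifford gates is still one
gate short of universal. Dennis \cite{dennis} showed that the missing gate can be
bought with noisy ancillas. Mixtures of
\[
\ket{\psi_2}=(\ket{00}+\ket{01}+\ket{10})/\sqrt3
\]
and $\ket{11}$ are merged in a binary tree until $\ket{\psi_2}$ is nearly pure,
and the purified states are spent on a Toffoli. Write $L=\log(1/\epsilon)$, where
$\epsilon$ is the error of the gate. His tree occupies of order $L$ logical qubits
and takes a number of operations polynomial in $L$. To supply it at very high
accuracy he uses a tower of codes whose height grows like the iterated logarithm
$\log^*(1/\epsilon)$.

Distillation has since been extended to general noise \cite{bk}, carried to the
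optimal threshold for Hadamard-type states \cite{reichardt}, and brought down to a
constant number of inputs per output by large block codes \cite{good}. The
register has been harder to bound. Running a recursive scheme depth first takes
$O(\log L)$ qubits. Feeding ancillas one by one into a single stored state
\cite{pump} takes a fixed number, but for Dennis's special noise the time is then
a power of $1/\epsilon$, and for generic noise the error stalls at a nonzero
value. Recycling check qubits shrinks particular circuits \cite{xu,jacinto}, and
in the closest earlier work Barizien \cite{barizien} obtains every fault distance
on a fixed number of qubits. Distance, however, describes the limit of vanishing
input noise. At fixed noise a circuit of large distance can be useless, as an
example below shows. Stacking small circuits of rapidly growing distance, as
Gidney did for entanglement \cite{gidney}, leads back to a $\log^*$ tower. To the
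author's knowledge, no earlier procedure reaches arbitrary accuracy from fixed
generic noise in a bounded register.

The setting is the usual one for distillation. Clifford gates, Pauli measurements
and resets are perfect, and classical control and random bits are free. On
request, a source overwrites $m$ qubits of the register with its next state. These
states are independent, but they need not be identical or known. Time is the
expected number of one- and two-qubit operations and requests. Let $\ket{H}$ be
the $+1$ eigenstate of the Hadamard gate $H=(X+Z)/\sqrt2$, and let
$\ket{\Phi}=\CCZ\ket{{+}{+}{+}}$. Three kinds of source will be allowed, each with
a known margin $\delta>0$ obeyed by all its states $\rho$:
\begin{equation}\label{sources}
\begin{array}{ll}
m=1: & \tr\rho(X+Z)\ge 1+\delta,\\
m=2: & \bra{\psi_2}\rho\ket{\psi_2}\ge 3/4+\delta,\\
m=3: & \bra{\Phi}\rho\ket{\Phi}\ge 9/16+\delta.
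\end{array}
\end{equation}
None of these thresholds can be lowered, since the stabilizer states $\ket0$,
$\ket{{+}{+}}$ and $\ket{{+}{+}{+}}$ meet them at $\delta=0$. The second line
includes all of Dennis's states $\rho(\alpha_i)$ with $\alpha_3<1$, whose fidelity
is $3/(3+\alpha_3)$. The following will be proved.

\begin{itemize}
\item[(A)] \emph{For any source in (\ref{sources}) and any $\epsilon>0$, a Toffoli
gate can be applied to three given qubits, with error probability at most
$\epsilon$, using $m+16$ further qubits. For fixed $\delta$ the time is
$L^{3+o(1)}$.}
\item[(B)] \emph{The state $\ket H$ can be prepared to any accuracy in $m+2$
qubits. For a source of identical mixed one-qubit states, two qubits never
suffice.}
\item[(C)] \emph{Any procedure that prepares $\ket\Phi$ with error $\epsilon$ in
$w$ qubits, from copies of a fixed full-rank state, makes $\Omega(L^2/4^w)$
requests on average. A diagonal circuit of fault distance $d$ on $w$ qubits has at
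least $d^3/4^w$ non-Clifford gates.}
\end{itemize}

The construction works backward from the gate. A tower of exactly seven levels
reduces the problem to preparing $\ket H$ with very modest accuracy, and that
preparation is done by a slow method which needs almost no room.

\section{Toffoli gate from $\ket H$}\label{tower}

A Toffoli is a CCZ gate conjugated by a Hadamard on the target, so consider CCZ.
Call an operation on three qubits a \emph{$(p_1,p_2,p_3)$-gate} if it acts as
\[
\ket{xyz}\rightarrow(-1)^{xyz+e_1x+e_2y+e_3z}\ket{xyz},
\]
where the $e_i$ are classical random bits that do not depend on the state acted
upon, and $e_i=1$ has probability at most $p_i$ given the outcomes and error bits
of all earlier uses. The three qubits will be called its slots.

Suppose each call to some routine returns $\ket H$ with infidelity at most $\eta$,
whatever happened on earlier calls. Applying $H$ with probability $1/2$ makes the
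output a classical mixture of $\ket H$ and its orthogonal partner. A Clifford
rotation turns these into $T\ket+$ and $ZT\ket+$, where
$T=\mathrm{diag}(1,e^{i\pi/4})$. Now C-NOT a data qubit into this ancilla, measure
the ancilla's $Z$, and apply the Clifford gate $T^2$ to the data on outcome 1. The
data undergo $T$, or $ZT$ if the ancilla was bad \cite{bk}. Since
\[
4xyz=x+y+z-(x\oplus y)-(x\oplus z)-(y\oplus z)+(x\oplus y\oplus z),
\]
CCZ is a product of seven gates $T^{\pm1}$ on parities, each of which can be
computed in place. This gives a $(p,p,p)$-gate with $p=7\eta$.

One slot can be improved at the expense of the other two. Let $d\ge3$ be odd.
Introduce ancilla bits $r_1,\ldots,r_{d-1}$, each prepared as $\ket+$, and put
$r_0=0$ and $r_d=x$. The shares $s_j=r_{j-1}\oplus r_j$ sum to $x$. For
$j=1,\ldots,d$, compute $s_j$ in place, apply the noisy gate to $(s_j,y,z)$, and
undo the computation. If the $j$th use has error bits $e^j_i$, the total phase is
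$-1$ raised to
\begin{equation}\label{phase}
xyz+\sum_{j=1}^{d-1}(e_1^j+e_1^{j+1})\,r_j+e_1^d\,x
+\Bigl(\sum_j e_2^j\Bigr)y+\Bigl(\sum_j e_3^j\Bigr)z .
\end{equation}
Thus $r_j$ ends up unentangled, and measuring its $X$ reveals
$e_1^j\oplus e_1^{j+1}$. Only uses $j$ and $j+1$ touch $r_j$, so it can be prepared
just before the first and measured just after the second. Two qubits, used
alternately, hold all the ancillas.

The outcomes determine the string $(e_1^1,\ldots,e_1^d)$ up to complementation.
Take the candidate of lower weight, and apply $Z$ to $x$ if its last bit is 1. An
error remains in slot 1 only if more than half of the $e_1^j$ equal 1. Any given
$k$ of them do so with probability at most $p_1^k$. For $p_1\le1/16$ the failure
probability is therefore at most $2^dp_1^{d/2}\le2^{-d}$. The other slots are
bounded by adding probabilities, so that
\begin{equation}\label{level}
(p_1,p_2,p_3)\rightarrow(2^{-d},\,dp_2,\,dp_3)\qquad\mbox{if }p_1\le1/16 .
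\end{equation}
Call this a level of size $d$ on slot 1. It costs two qubits, $d$ uses of the old
gate and $O(d)$ Clifford operations, and it never aborts. Levels on slots 2 and 3
are defined in the same way. Expanding CCZ over repetition codes is a familiar
device, as in the Bacon--Shor gates of \cite{yoder}, and early measurement of the
checks is the recycling of \cite{xu,jacinto,barizien}.

Three levels of size $d$, one on each slot, use nine qubits and $d^3$ gates. This
circuit has fault distance $d$. Indeed, if all outcomes are trivial, an error in a
slot passes through the level on that slot only when all $d$ uses have it. Yet the
circuit is worthless for large $d$. Let every slot of every gate fail
independently with a fixed probability $0<p<1/2$. Each outermost share collects
errors from $d^2$ gates, so its error bit has bias $\beta=(1-2p)^{d^2}$. Even if
only runs with trivial outcomes are kept, the odds of an error are
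$[(1-\beta)/(1+\beta)]^d\rightarrow1$. The same decaying bias is what limits the
block size in \cite{dennis}.

The input error must therefore fall as $d$ grows, but four more levels make it
fall very slowly. Let $d_0\ge11$ be the least odd number with
$3d_0^22^{-d_0}\le\epsilon$, and for $i=1,2$ let $d_i$ be the least odd number
with
\begin{equation}\label{sizes}
2^{d_i}\ge16\,d_{i-1}^2 .
\end{equation}
Since $2^d\ge16d^2$ for $d\ge11$, one has $11\le d_2\le d_1\le d_0$. Start from a
$(p,p,p)$-gate with $p=1/(16d_2^2)$ and apply the levels below, innermost first.
Each row gives the error bounds after that level.
\[
\begin{array}{cc|ccc}
\mbox{slot}&\mbox{size}&p_1&p_2&p_3\\ \hline
1&d_2&2^{-d_2}&d_2p&d_2p\\
2&d_2&d_22^{-d_2}&2^{-d_2}&d_2^2p\\
3&d_1&d_1d_22^{-d_2}&d_12^{-d_2}&2^{-d_1}\\
1&d_1&2^{-d_1}&d_1^22^{-d_2}&d_12^{-d_1}\\
2&d_0&d_02^{-d_1}&2^{-d_0}&d_0d_12^{-d_1}\\
3&d_0&d_0^22^{-d_1}&d_02^{-d_0}&2^{-d_0}\\
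1&d_0&2^{-d_0}&d_0^22^{-d_0}&d_02^{-d_0}
\end{array}
\]
By (\ref{sizes}) and the choice of $p$, the slot about to be corrected always has
error at most $1/16$, so (\ref{level}) applies at every step. The last row sums to
at most $\epsilon$.

The tower uses 14 ancilla qubits and $7d_0^3d_1^2d_2^2$ copies of $\ket H$, one at
a time. Here $d_0=O(L)$, $d_1=O(\log L)$ and $d_2=O(\log\log L)$. The infidelity
allowed to each copy is
\begin{equation}\label{eta}
\eta=\frac1{112\,d_2^2}=\Omega\bigl((\log\log L)^{-2}\bigr).
\end{equation}
One could go on adding pairs of levels until $\eta$ became a constant, which would
be the $\log^*$ tower once more. But (\ref{eta}) is already so lenient that one
can afford to make $\ket H$ in time \emph{exponential} in a power of $1/\eta$.

\section{$\ket H$ from $\lambda(B,C)$}\label{filter}

Let $\lambda(B,C)$ be the one-qubit state
\[
\frac1{1+C}\left[\begin{array}{cc}1&B\\B&C\end{array}\right].
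\]
Suppose a sequence of such states is available, whose parameters may vary and may
be unknown, subject only to
\begin{equation}\label{BC}
B_0\le B\le1/4,\qquad 0\le C\le\eta B,
\end{equation}
with $B_0>0$ and $\eta<1$. These states may be extremely close to $\ket0$. What
matters is that the coherence $B$ is much larger than the population $C$.

Keep one qubit, the accumulator, in a state $\sigma$, initially $\ket0$. Choose
$P=X$ or $P=Z$ by a fair coin. Apply a controlled-$P$ from a fresh $\lambda(B,C)$
to the accumulator, and measure $X$ on the control. On outcome $+1$,
\begin{equation}\label{step}
\sigma\rightarrow\frac{\sigma+B(P\sigma+\sigma P)+C\,P\sigma P}{2(1+C)} .
\end{equation}
This outcome has probability at least $1/2-B\ge1/4$. On outcome $-1$, reset the
accumulator and begin again. The routine ends after $N$ consecutive successes, and
the coins are forgotten. It is a randomized product formula in the spirit of
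\cite{qdrift}, run in imaginary time toward the top eigenvector of $X+Z$. The
random choice is what gives $X$ and $Z$ equal weight when $B$ is unknown.

The normalization in (\ref{step}) does not depend on $P$, so it may be dropped when
averaging over the coin. The unnormalized state of a surviving run then evolves as
\[
\sigma\rightarrow\sigma+\frac B{\sqrt2}(H\sigma+\sigma H)
+\frac C2\,(H\sigma H+H'\sigma H'),
\]
where $H'=(X-Z)/\sqrt2$ anticommutes with $H$ and so exchanges its eigenvectors.
Let $g$ and $f$ be the diagonal entries of $\sigma$ on $\ket H$ and on its
orthogonal partner. They obey a closed recursion,
\[
g\rightarrow(1+\sqrt2B+C/2)\,g+(C/2)f,\qquad
f\rightarrow(1-\sqrt2B+C/2)\,f+(C/2)g .
\]
Because $1+\sqrt2B+C/2<2\sqrt2$, the ratio of the two bracketed coefficients is at
most $1-B$. Hence the odds $q=f/g$ are mapped to
\[
q'\le(1-B)q+C/2,\qquad\mbox{and so}\qquad q'-\eta/2\le(1-B)(q-\eta/2).
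\]
Initially $q<1$, and after $N$ steps $q\le\eta/2+(1-B_0)^N$. Taking
\begin{equation}\label{N}
N=\lceil B_0^{-1}\ln(2/\eta)\rceil
\end{equation}
gives infidelity at most $\eta$. The bound holds for each attempt, wherever in the
sequence of $\lambda$ states it begins, and therefore for the mixture of attempts
that the routine returns. An attempt succeeds with probability at least $4^{-N}$,
so at most $N4^N$ states $\lambda$ are used on average.

\section{Preparation of $\lambda(B,C)$}\label{ladder}

First reduce every source in (\ref{sources}) to the one-qubit kind. Put $W=X+Z-1$,
so that a one-qubit state has margin $\tr\rho W$.

For $m=2$, let $F$ be the fidelity with $\ket{\psi_2}$. Apply a controlled-$Z$ with
probability $1/2$, and then a random permutation of $\ket{00},\ket{01},\ket{10}$.
Every permutation of two-bit strings is affine, hence Clifford. The result is a
mixture of $\ket{\psi_2}$ with weight $F$, of $\ket{11}$, and of the maximally
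mixed state on the plane orthogonal to both. On these three states
$W\otimes\ket+\bra+$ has expectations $1/3$, $-1$ and $-2/3$. Measure $X$ on the
second qubit and keep the first on outcome $+1$. Its unnormalized state $\sigma$
satisfies
\[
\tr\sigma W\ge F/3-(1-F)\ge4\delta/3 .
\]

For $m=3$, let $F$ be the fidelity with $\ket\Phi$. Apply $\CCZ\cdot U\cdot\CCZ$,
where $U$ is a random invertible affine map of the three bits. This operator is
Clifford, since $U$ changes the polynomial $xyz$ only in terms of lower degree. The
translations make the state diagonal in the basis
$Z_1^{e_1}Z_2^{e_2}Z_3^{e_3}\ket\Phi$, and the linear maps fix $\ket\Phi$ and
equalize the other seven weights. Measure $X$ on the last two qubits and keep the
first on outcomes $+1,+1$. The operator $W\otimes\ket{{+}{+}}\bra{{+}{+}}$ has
expectation $1/4$ in $\ket\Phi$ and trace $-2$, so
\[
\tr\sigma W=\frac F4-\frac94\cdot\frac{1-F}7=\frac{16F-9}{28}\ge\frac{4\delta}7 .
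\]
In both cases the kept qubit has margin at least $\delta/2$. Since
$W\le\sqrt2-1$, it is kept with probability at least $\delta$.

Now apply $H$ with probability $1/2$ to such a qubit. Its Bloch vector becomes
$(s,0,s)$ with $(1+\delta/2)/2\le s\le1/\sqrt2$. This is the state $\lambda(b,c)$
with $b=s/(1+s)$ and $c=(1-s)/(1+s)$, so
\[
\frac13<b<\frac12,\qquad c<\frac13,\qquad
\frac cb\le\frac{1-\delta/2}{1+\delta/2}\le e^{-\delta}.
\]
The last inequality is the one place where the threshold enters the quality of the
output.

C-NOT a stored $\lambda(B,C)$ into a fresh $\lambda(b,c)$, measure the latter's
$Z$, and continue if the result is 0. The two matrices multiply entry by entry,
leaving $\lambda(Bb,Cc)$. This is the parity check of \cite{dennis,reichardt}, and
its repetition produces a noisy version of the ladder states of \cite{dcs}. Each
step succeeds with probability at least $(3/4)^2>1/2$, and on failure the chain is
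restarted. A chain of $k$ qubits gives
\[
3^{-k}\le B\le2^{-k},\qquad C\le e^{-\delta k}B
\]
in time $O(k2^k/\delta)$. For $\eta\le1/e$, the choice
$k=\lceil\delta^{-1}\ln(1/\eta)\rceil$ is at least 2, and it meets (\ref{BC}) with
$B_0=3^{-k}=\eta^{O(1/\delta)}$.

Nothing in this section looks at the accumulator or its coins. One may therefore
condition on all the measurement outcomes obtained here, which fixes an independent
sequence of states $\lambda(B,C)$, as Section~\ref{filter} requires. Each call for
$\ket H$ starts afresh on unused source states, so its error bound holds whatever
happened on earlier calls, as Section~\ref{tower} requires.

By (\ref{N}), then, $\ket H$ is prepared with infidelity at most $\eta$ in time
\begin{equation}\label{slow}
\exp\bigl(\eta^{-O(1/\delta)}\bigr).
\end{equation}
The qubits needed are the accumulator, the stored $\lambda$, and $m$ for the
source. This proves the first half of (B). Adding the 14 ancillas of the tower
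gives $m+16$. Substituting (\ref{eta}) into (\ref{slow}), the time for the whole
Toffoli is
\[
O\bigl(L^3(\log L)^2(\log\log L)^2\bigr)\,
\exp\bigl[(\log\log L)^{O(1/\delta)}\bigr]=L^{3+o(1)},
\]
because any fixed power of $\log\log L$ is $o(\log L)$. This proves (A).

\section{Two qubits are not enough}

For lower bounds it helps to split a procedure into branches. Record all random
bits and outcomes, and measure and record the $Z$ of any qubit before it is
overwritten or discarded. The actual output is a mixture of the outputs of these
branches. Each branch is a single linear map built from Clifford gates, Pauli
projections and stabilizer states, so its Choi vector is a stabilizer state
\cite{cb}.

Let the register have two qubits, and let the source give copies of a state $\rho$
whose Bloch vector has length $\ell<1$. At each request only one old qubit
survives, in some state $\sigma$. Up to the next request, or the end, a branch maps
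$\sigma\otimes\rho$ to one qubit. In the Choi state of this map the output is
either unentangled or maximally entangled with the inputs. In the first case the
output is a stabilizer state. In the second the map projects onto an eigenspace of
a two-qubit Pauli operator and decodes. If that operator acts on only one of the
qubits, the output is a Clifford rotation of $\sigma$ or $\rho$. Otherwise local
Clifford gates turn the projection into $Z\otimes Z=+1$, and the output is a
rotation of the entrywise product of rotated versions of $\sigma$ and $\rho$.

Every rotation of $\rho$ satisfies
\begin{equation}\label{ellipsoid}
|\tau_{01}|^2\le\ell^2\,\tau_{00}\tau_{11},
\end{equation}
and an entrywise product with any state preserves this inequality. In Bloch
coordinates it reads
$\langle X\rangle^2+\langle Y\rangle^2\le\ell^2(1-\langle Z\rangle^2)$. By
induction, the surviving qubit always lies in this ellipsoid or in one of its two
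other Clifford images. Their union is compact, and its only pure members are the
six stabilizer states. The fidelity with $\ket H$ is thus bounded away from 1 on
every branch, by an amount depending only on $\ell$. This completes (B).

\section{Time in a small register}

Both parts of (C) follow from one observation, which is the classical relation
between shortest paths and disjoint cuts \cite{ms} applied to a trellis \cite{ot}.
Suppose each member $g$ of some family has a support in $\{1,\ldots,n\}$ and
integers $D_0(g),\ldots,D_n(g)$ such that
\begin{itemize}
\item[(i)] $D_0(g)=0$ and $D_n(g)\ge d$;
\item[(ii)] $D_t(g)\le D_{t-1}(g)+1$, and $D_t(g)\le D_{t-1}(g)$ if $t$ is outside
the support;
\item[(iii)] for each $t$, $D_t(g)$ takes at most $M$ values as $g$ varies.
\end{itemize}
For $0\le j<d$, let $R_j$ be the set of $t$ such that $D_{t-1}(g)=j$ for some $g$.
Then \emph{each $t$ lies in at most $M$ of the $R_j$, and each $R_j$ meets every
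support}. The first claim is (iii). For the second, take the first $t$ at which
$D_t(g)>j$. By (ii), $t$ is in the support of $g$ and $D_{t-1}(g)=j$.

Consider now an arbitrary adaptive procedure on $w$ qubits that prepares $\ket\Phi$
from copies of a full-rank state $\rho$, with any restarts counted as part of the
procedure. Let $\kappa<1$ be the ratio of the smallest eigenvalue of $\rho$ to the
largest. Fix a branch $K$ that makes $n$ requests. Let $\Lambda$ be the stabilizer
group of its Choi state with phases ignored, written additively. An element of
$\Lambda$ has one part on each of the $n$ inputs and one on the output. Call it
\emph{logical} if its output part is nontrivial. Logical elements exist, since
otherwise every output Pauli operator would commute with $\Lambda$ and so belong to
it. Let $d$ be the least number of inputs on which a logical element acts. It will
be shown that
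\begin{equation}\label{square}
d^2\le4^wn .
\end{equation}

Assume $d\ge1$. For logical $g$, let $D_t(g)$ be the least number of inputs among
the first $t$ on which $g+h$ acts, where $h\in\Lambda$ is supported on those first
$t$ inputs. Conditions (i) and (ii) are immediate. For (iii), recall that if a
stabilizer state has Schmidt rank $2^S$ across a cut with $a$ qubits on one side,
then $2^{a-S}$ elements of $\Lambda$ are supported on that side and $\Lambda$ has
$2^{a+S}$ distinct restrictions to it \cite{fattal}. So $D_t(g)$ depends only on
one of $4^S$ cosets. The first $t$ inputs reach everything later only through the
register, so $S\le w$ (the same measure of width is used in \cite{tight}). Hence
$M=4^w$, and some $R=R_j$ has $|R|\le4^wn/d$.

Next comes the cleaning argument of \cite{bt}. Suppose no logical element were
supported on $R$ together with the output. Then a nontrivial output Pauli operator
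would commute with all elements of $\Lambda$ supported there. By symplectic duality
it would be the sum of an element of $\Lambda$ and an operator on the inputs
outside $R$. That element would be logical and would miss $R$, which is impossible.
So $d\le|R|$, and (\ref{square}) follows.

There are thus a Pauli operator $P$ on $d\le2^w\sqrt n$ inputs and a nontrivial
output Pauli operator $Q$ with $KP=QK$ up to a phase. From
$\rho^{\otimes n}\ge\kappa^dP\rho^{\otimes n}P$, the normalized output $\tau$ of the
branch satisfies $\tau\ge\kappa^dQ\tau Q$. Now $|\bra\Phi Q\ket\Phi|\le1/2$: the
expectation vanishes if $Q$ is diagonal, and otherwise it is, up to a phase, the
mean of $(-1)^q$ for a quadratic $q$ that is not affine. The fidelities of $\tau$
and $Q\tau Q$ with $\ket\Phi$ therefore sum to at most $3/2$, and their
infidelities sum to at least $1/2$. The second infidelity is at most $\kappa^{-d}$
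times the first, so $\tau$ has infidelity at least $\kappa^d/4$. The function
$\kappa^{2^w\sqrt n}$ is convex in $n$, and averaging over branches gives, for
$\epsilon<1/4$,
\begin{equation}\label{lower}
\langle n\rangle\ge\frac1{4^w}
\left(\frac{\ln(1/4\epsilon)}{\ln(1/\kappa)}\right)^2 .
\end{equation}
This is the first half of (C). Bounds that ignore the register are only linear in
$L$, or in the order of error suppression \cite{fl,limits}. By (\ref{lower}), a
procedure using $O(L^{2-\zeta})$ inputs needs $w\ge(\zeta/2)\log_2L-O(1)$. The
$O(\log L)$ qubits of depth-first recursion are thus of the optimal order whenever
the cost is to be nearly linear in $L$.

The exponent rises to 3 for \emph{diagonal circuits}, by which is meant the
following. The variables are the data bits $x,y,z$ and ancilla bits, each ancilla
being prepared as $\ket+$ and later measured in the $X$ basis. At most $w$
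variables are live at once. There are $n$ non-Clifford gates, each a CCZ on three
parities of live variables or a $T^{\pm1}$ on one, and their product is CCZ on the
data times a diagonal Clifford gate. A fault multiplies the state by $(-1)^f$,
where $f$ is a sum of parities of the faulty gate. The distance $d$ is the least
number of faults whose sum is a nonzero parity of the data alone. The tower of
Section~\ref{tower} has this form, as do factories built from triorthogonal
matrices, with or without recycling \cite{hh,jacinto}.

Take as the family all fault patterns whose sum is a nonzero data parity. Let $D_t$
be the least number of faults among the first $t$ gates that have the same sum as
the pattern has on those gates. Any ancilla in this partial sum must be cancelled
later, so it is still live. Thus (i)--(iii) hold with $M=2^w$.

Since $R_j$ meets every such pattern, the parities of the gates outside $R_j$ span
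no nonzero data parity. They can therefore all be made to vanish by an assignment
of the variables in which the data take any prescribed values. Let $u$ be such an
assignment for $R_j$ with data $(1,0,0)$, and $v$ one for $R_{j'}$ with data
$(0,1,0)$. For a diagonal gate with entries $\phi(a)$, form the second difference
\[
\frac{\phi(a+u+v)\,\phi(a)}{\phi(a+u)\,\phi(a+v)},
\]
as in the commutator arguments of \cite{commutator}. It is constant for a Clifford
gate, so for the whole circuit it is $(-1)^z$ up to a constant. For a single CCZ or
$T^{\pm1}$ it is, up to a constant, either 1 or a possible fault of that gate, and
it is 1 unless the gate lies in both $R_j$ and $R_{j'}$. So faults on
$R_j\cap R_{j'}$ sum to $z$, and $|R_j\cap R_{j'}|\ge d$. Summing over the $d^2$
pairs $j,j'$,
\[
d^3\le\sum_{j,j'}|R_j\cap R_{j'}|\le4^wn ,
\]
which completes (C).

To translate this into accuracy, let each CCZ fail independently with probability
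$p\le1/2$, uniformly over its seven faults. Adding a fixed undetected pattern of
$d$ faults to any pattern preserves the outcomes, alters the error on the data, and
changes the probability by a factor of at most $(7/p)^d$. Any decoding or
postselection therefore leaves error at least $(p/7)^d/2$. For the $p$ of
Section~\ref{tower} and fixed $w$ this forces $n\ge L^{3-o(1)}$, so no diagonal
circuit of bounded width could replace the tower and improve its exponent.

\section{Conclusion and remarks}

The register needed for a Toffoli gate has been shown to be independent of the
accuracy demanded, with polylogarithmic time and at the optimal threshold. Counting
the data, it has 20, 21 or 22 qubits for the three sources in (\ref{sources}). It
follows that a circuit of Clifford gates and $G$ Toffolis can be run with total
error $\epsilon$ by adding $m+16$ qubits to it, at a cost of
$[\log(G/\epsilon)]^{3+o(1)}$ per Toffoli.

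The bound on the register comes from combining two methods, neither of which would
do alone. The tower is fast but needs its input error to tend to zero. The filter
tolerates any noise below threshold but is exponentially slow. It also never
returns $\ket H$ exactly, even from perfect inputs, so it does not conflict with
the finding of \cite{tight} that no finite procedure on three qubits suppresses a
single input fault.

These are statements about logical qubits with reliable Clifford gates and a source
of fixed margin. The constants in (\ref{slow}) are very large and grow quickly as
$\delta\rightarrow0$, so the construction is not offered as a practical factory.
The smallest register that allows polylogarithmic time has not been determined. For
procedures that are not diagonal, the best time exponent in a fixed register is
located here only between 2 and 3.

\end{document}
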